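\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Int}{\operatorname{Int}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Existence of conformal measures]{The existence of conformal measures on locally compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The paper gives a necessary and sufficient condition for the existence of a conformal measure for an arbitrary continuous potential and an arbitrary local homeomorphism of a second countable locally compact Hausdorff space. The underlying construction produces every extremal conformal measure. When a compact set meets all grand orbits the condition can be expressed by pressures, and for cofinal non-compact systems it says that a certain lower pressure is non-positive. As an application the possible sets of inverse temperatures are determined. For cofinal non-compact systems they are $\mathbb R$ and the complements of the open intervals containing $0$. Without cofinality they are exactly the analytic subsets of $\mathbb R$.
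\end{abstract}

\maketitle

\section{Introduction}

Conformal measures go back to Patterson and Sullivan, \cite{P}, \cite{Su}, and the question of their existence for general maps was taken up by Denker and Urba\'nski in \cite{DU}. On a non-compact space one has to admit infinite measures. This is so for countable state Markov shifts, \cite{Sa}, \cite{Cy}, and also in operator algebras, where the conformal measures of a local homeomorphism parametrise the gauge invariant KMS weights on its $C^*$-algebra, \cite{Th2}.

A general existence theorem in this setting is due to Thomsen, \cite{Th1}. Let $\sigma$ be a local homeomorphism of a second countable locally compact Hausdorff space $X$, let $\phi : X \to \mathbb R$ be continuous, and set
$$
Lf(x) = \sum_{y \in \sigma^{-1}(x)} e^{-\phi(y)} f(y).
$$
The system is \emph{cofinal} when every grand orbit $\bigcup_{i,j \geq 0} \sigma^{-i}(\sigma^j x)$ is dense, and \emph{non-compact} when no non-empty open set has a pre-compact forward orbit. In the cofinal case the quantity
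$$
\mathbb P_x(-\phi) = \limsup_n \frac1n \log L^n h(x)
$$
is the same for all non-zero $h \geq 0$ in $C_c(X)$, and the pressure is $\mathbb P(-\phi) = \sup_x \mathbb P_x(-\phi)$. Theorem 4.4 in \cite{Th1} says that a cofinal non-compact system has a $\phi$-conformal measure when $\mathbb P(-\phi) \leq 0$. The converse is proved there for Markov shifts with uniformly continuous potentials.

Here we replace each of the three hypotheses of that theorem by a condition along a single forward orbit, in such a way that the conditions become necessary as well as sufficient. Set $G_s = \sum_{n \geq 0} s^n L^n$. Our main result, Theorem \ref{main}, says that for any $\sigma$ and $\phi$ there is a $\phi$-conformal measure if and only if there are a function $h \geq 0$ in $C_c(X)$ and a point $x$ with $h(x) > 0$ such that
\begin{enumerate}
\item[(A)] $\displaystyle \limsup_n \frac1n \log L^n h(\sigma^k x) \leq 0$ for all $k \geq 0$,
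\item[(B)] $\{\sigma^k x : k \geq 0\}$ is not pre-compact, or $\sup_k G_1h(\sigma^k x) = \infty$, and
\item[(C)] $\displaystyle \sup_k \ \limsup_{s \uparrow 1} \frac{G_s f(\sigma^k x)}{G_s h(\sigma^k x)} < \infty$ for all $f \geq 0$ in $C_c(X)$.
\end{enumerate}
Moreover, up to a scalar every extremal conformal measure, conservative or dissipative, is the limit of the ratios in (C) for a suitable $h$ and $x$.

Condition (C) can be dropped when some compact set meets every grand orbit (Theorem \ref{cocompact}). For a cofinal non-compact system the outcome is that a $\phi$-conformal measure exists if and only if the \emph{lower pressure}
$$
\mathbb P_*(-\phi) = \inf_{x \in X} \ \sup_{k \geq 0} \ \mathbb P_{\sigma^k x}(-\phi)
$$
is non-positive (Theorem \ref{cofinal}). This is strictly weaker than Thomsen's condition.

We then determine all possibilities for the set
$$
T(\phi) = \{\beta \in \mathbb R : \text{there is a $\beta\phi$-conformal measure}\}
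$$
of inverse temperatures. For a cofinal non-compact system it is either $\mathbb R$ or $\mathbb R \setminus \, ]a,b[$ with $-\infty \leq a < 0 < b \leq \infty$. Every such pair $a,b$ occurs, even in examples where $\mathbb P(-\beta\phi) > 0$ for all $\beta$. Without cofinality the sets $T(\phi)$ are exactly the analytic subsets of $\mathbb R$ (Theorem \ref{analytic}). All of them arise from the constant potential $1$ on non-compact Markov shifts which have a dense grand orbit and pressure $-\infty$ at every point. Thus pressures cannot decide the existence question in general, and neither can any condition which depends in a Borel way on the potential.

The closest earlier results beyond \cite{Th1} are the following. Christensen and Thomsen found a necessary and sufficient condition, and the possible sets of inverse temperatures, for homeomorphisms of compact spaces, \cite{CT}. Christensen and Vaes extended this to groups of subexponential growth, \cite{CV}. Theorem \ref{cocompact} is modelled on their single orbit criterion, and it borrows their use of exponential weights and of the Borel--Cantelli lemma. Shwartz obtained a Martin representation of the conformal measures for transient potentials of summable variation on transitive locally compact Markov shifts, \cite{Sh}. For invariant measures of group actions the importance of cocompactness is known from \cite{KMR}, and Matui and R{\o}rdam showed that without it there may be no invariant Radon measure, even when there is a dense orbit, \cite{MR}. Our construction combines Patterson's limit $s \uparrow 1$ with the limits along diverging sequences used in \cite{Cy} and \cite{Th1}. The proof that it misses nothing rests on a ratio theorem which joins the Chacon--Ornstein theorem, \cite{CO}, with an analogue of Doob's theorem on convergence to the Martin boundary, \cite{Do}.

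The last section translates the results into statements about KMS weights.

\section{Conformal measures and Green functions}

In all that follows $X$ is a non-empty second countable locally compact Hausdorff space, $\sigma : X \to X$ a local homeomorphism and $\phi$ a \emph{potential}, i.e. a continuous real function on $X$. Functions are real-valued, and $C_c(X)^+$ consists of the non-zero non-negative elements of $C_c(X)$. We write $m(f) = \int f \, dm$.

\begin{defn}
A non-zero Radon measure $m$ on $X$ is \emph{$\phi$-conformal} when $m(\sigma(A)) = \int_A e^{\phi} \, dm$ for all Borel sets $A$ on which $\sigma$ is injective. It is \emph{extremal} when every $\phi$-conformal measure $m' \leq m$ is a multiple of $m$.
\end{defn}

For a potential $\psi$ set $L_\psi f(x) = \sum_{y \in \sigma^{-1}(x)} e^{\psi(y)} f(y)$, and put $L = L_{-\phi}$. This operator preserves $C_c(X)$, and a non-zero Radon measure $m$ is $\phi$-conformal if and only if $m(Lf) = m(f)$ for all $f \in C_c(X)$, cf. Lemma 2.2 in \cite{Th1}. Let $m$ be $\phi$-conformal. By cutting $X$ into countably many Borel sets on which $\sigma$ is injective we find that
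\begin{equation}\label{dual}
\int g \, L^n f \, dm = \int f \, (g \circ \sigma^n) \, dm
\end{equation}
for all non-negative Borel functions $f,g$. In particular, $L$ is a positive contraction of $L^1(m)$. Images and pre-images under $\sigma$ of null sets are null sets.

A set $A$ is \emph{invariant} when $\sigma^{-1}(A) = A$, and $\mathcal I$ denotes the $\sigma$-algebra of invariant Borel sets. By \eqref{dual} the restriction of $m$ to a set in $\mathcal I$ is zero or $\phi$-conformal. For $h \in C_c(X)^+$ consider the open invariant set
$$
U_h = \bigcup_{i,j \geq 0} \sigma^{-i}\left(\sigma^j(\{h > 0\})\right).
$$
The remark on null sets shows that
\begin{equation}\label{sat}
A \in \mathcal I, \ \ m(h 1_A) = 0 \quad \Rightarrow \quad m(A \cap U_h) = 0.
\end{equation}

The \emph{Green functions} are $G_s f = \sum_{n \geq 0} s^n L^n f$, $0 < s \leq 1$. Set
$$
X_h = \{ y \in X : \ 0 < G_s h(y) < \infty \ \text{ for all } s < 1 \}.
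$$
When $h(x) > 0$ we have $L^k h(\sigma^k x) > 0$, so condition (A) means that the forward orbit of $x$ lies in $X_h$. For $y \in X_h$ put
\begin{equation}\label{R}
Rf(y) = \limsup_{s \uparrow 1} \frac{G_s f(y)}{G_s h(y)} .
\end{equation}
This makes sense when $f \geq 0$, and also when $G_s|f|(y) < \infty$ for all $s < 1$. Since $G_s f - s G_s Lf = f$, we have
\begin{equation}\label{defect}
Rf(y) - R(Lf)(y) = \frac{f(y)}{G_1 h(y)}
\end{equation}
whenever the two terms on the left are finite limits. The right-hand side is $0$ when $G_1h(y) = \infty$.

In the rest of this section $m$ is a $\phi$-conformal measure, $h \in C_c(X)^+$ satisfies $m(h) = 1$, and $\mu$ is the probability measure $h \, dm$.

\begin{lemma}\label{abel}
Let $f \in L^1(m)$. The following hold for $\mu$-almost all $x$.
\begin{enumerate}
\item[1)] Each point $y = \sigma^k x$, $k \geq 0$, lies in $X_h$, $G_s|f|(y) < \infty$ for all $s<1$, and \eqref{R} is a finite limit.
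\item[2)] $\lim_k f(\sigma^k x)/G_1h(\sigma^k x) = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) By \eqref{dual}, $m(G_s|f|) = (1-s)^{-1}\|f\|_1$, and similarly for $h$. So outside an $m$-null set $G_s|f|$ and $G_sh$ are finite for all $s < 1$. Set $S_N = \sum_{n=0}^N L^n$. As $L$ is a positive contraction of $L^1(m)$, the Chacon--Ornstein theorem, \cite{CO}, says that $S_Nf(y)/S_Nh(y)$ has a finite limit $c(y)$ for $m$-almost every $y$ with $G_1h(y) > 0$. For such a $y$ and any $\epsilon > 0$ the identity $G_s = (1-s)\sum_N s^N S_N$ gives
$$
|G_sf(y) - c(y) G_sh(y)| \leq \epsilon \, G_sh(y) + O(1-s).
$$
Since $G_sh(y)$ is positive and non-decreasing in $s$, the ratio in \eqref{R} converges to $c(y)$. Now 1) follows because pre-images of null sets are null, and $G_1h(\sigma^kx) > 0$ when $h(x) > 0$.

2) Let $w = |f|/G_1h$ on $\{0 < G_1h < \infty\}$ and $w = 0$ elsewhere. By \eqref{dual},
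$$
\int \sum_{k \geq 0} w \circ \sigma^k \, d\mu = \int w \, G_1h \, dm \leq \|f\|_1 .
$$
Hence $w(\sigma^k x) \to 0$ for $\mu$-almost all $x$.
\end{proof}

Next we need control which is uniform in $k$. The argument uses an equilibrium potential, in the spirit of Brunel's maximal lemma, cf. Chapter 3 of \cite{Kr}.

\begin{lemma}\label{maximal}
For non-negative $f \in L^1(m)$ and $\lambda > 0$,
$$
\mu\left(\left\{ x : \ \sup_k Rf(\sigma^k x) > \lambda \right\}\right) \leq \lambda^{-1}\|f\|_1 .
$$
\end{lemma}

\begin{proof}
Fix $s < 1$ and set $A_s = \{G_sf > \lambda G_sh\}$. Let $u_s(x) = s^n$ when $n \geq 0$ is the least integer with $\sigma^n x \in A_s$, and $u_s(x) = 0$ when there is no such integer. The function $q = u_s - s \, u_s \circ \sigma$ is non-negative and vanishes outside $A_s$, and $u_s = \sum_{n \geq 0} s^n q \circ \sigma^n$. Hence \eqref{dual} gives
$$
\lambda \int u_s \, d\mu = \lambda \int q \, G_sh \, dm \leq \int q \, G_sf \, dm = \int u_s f \, dm \leq \|f\|_1 .
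$$
If $x$ satisfies 1) of Lemma \ref{abel} and $Rf(\sigma^k x) > \lambda$, then $\sigma^k x \in A_s$, and hence $u_s(x) \geq s^k$, for all $s$ close to $1$. An application of Fatou's lemma as $s \uparrow 1$ completes the proof.
\end{proof}

By \eqref{sat} and the Radon--Nikodym theorem there is for each $f \in L^1(m)$ an $\mathcal I$-measurable function $Ef$, unique modulo $\mu$, such that
$$
\int_A Ef \, d\mu = \int_{A \cap U_h} f \, dm, \qquad A \in \mathcal I .
$$
The map $E : L^1(m) \to L^1(\mu)$ is a positive linear contraction.

\begin{prop}\label{ratio}
Let $f \in L^1(m)$. Then $\lim_k Rf(\sigma^k x) = Ef(x)$ for $\mu$-almost all $x$.
\end{prop}

\begin{proof}
The assertion holds for three kinds of functions. If $f$ vanishes on $U_h$, both sides are zero. If $f = uh$, where $u$ is bounded and $u \circ \sigma = u$, then $G_sf = uG_sh$ and both sides equal $u(x)$. If $f = g - Lg$ with $g \in L^1(m)$, then $Ef = 0$ by \eqref{dual}, while $Rf(\sigma^kx) \to 0$ by \eqref{defect} and Lemma \ref{abel}.

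These functions span a dense subspace of $L^1(m)$. Indeed, suppose that $v \in L^\infty(m)$ annihilates them. Then $v = 0$ almost everywhere outside $U_h$, and $v = v \circ \sigma$ almost everywhere by \eqref{dual}. So $v$ agrees almost everywhere with $u = \limsup_n v \circ \sigma^n$, which satisfies $u \circ \sigma = u$. Then $m(u^2h) = m(vuh) = 0$, and \eqref{sat} shows that $v = 0$ almost everywhere on $U_h$ too.

Let now $f$ be arbitrary and write $f = f' + f''$ with $f'$ in this subspace. For $\mu$-almost all $x$,
$$
\limsup_k |Rf(\sigma^kx) - Ef(x)| \leq \sup_k R|f''|(\sigma^kx) + E|f''|(x).
$$
By Lemma \ref{maximal} and Markov's inequality the left-hand side exceeds $2\lambda$ only on a set of $\mu$-measure at most $2\lambda^{-1}\|f''\|_1$. Since $\|f''\|_1$ can be made arbitrarily small, that set is a null set for every $\lambda > 0$.
\end{proof}

\section{Constructing all conformal measures}

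We still make no assumptions on $(X,\sigma)$. Fix $h \in C_c(X)^+$. The following notion takes the place of the $h$-diverging sequences of \cite{Th1}. A sequence $\{x_k\}$ in $X_h$ is \emph{$h$-admissible} when
\begin{enumerate}
\item[a)] $x_k$ eventually leaves every compact set, or $G_1h(x_k) \to \infty$ in $[0,\infty]$, and
\item[b)] $\sup_k Rf(x_k) < \infty$ for all $f \in C_c(X)^+$.
\end{enumerate}

\begin{lemma}\label{construct}
If there is an $h$-admissible sequence, there is a $\phi$-conformal measure $m$ with $m(h) = 1$. If b) also holds for $f = 1$, then $m$ can be chosen finite.
\end{lemma}

\begin{proof}
Choose $f_1,f_2,\dots$ in $C_c(X)^+$ such that every compact set is contained in one of the sets $\{f_j \geq 1\}$. For the second statement take instead $f_j = 1$ for all $j$. Set $M_j = 1 + \sup_k Rf_j(x_k)$. For each $k \geq 1$ choose $s_k \in \, ]1-\frac1k,1[$ so close to $1$ that
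$$
G_{s_k}f_j(x_k) \leq M_j G_{s_k}h(x_k) \ \text{ for } j \leq k, \qquad
G_{s_k}h(x_k) \geq \min\left\{k, \tfrac12 G_1h(x_k)\right\}.
$$
It follows from b) that $G_sf(x_k) < \infty$ for $s < 1$ and $f \in C_c(X)^+$. Therefore
$$
m_k(f) = \frac{G_{s_k}f(x_k)}{G_{s_k}h(x_k)}
$$
defines a Radon measure, with $m_k(h) = 1$ and $m_k(f_j) \leq M_j$ for $k \geq j$. A subsequence converges vaguely to a Radon measure $m$ with $m(h) = 1$ and $m(f_j) \leq M_j$. For $f \in C_c(X)$,
$$
m_k(f) - s_k m_k(Lf) = \frac{f(x_k)}{G_{s_k}h(x_k)},
$$
which tends to $0$ by a). Thus $m(Lf) = m(f)$.
\end{proof}

\begin{thm}\label{main}
Let $\sigma$ be a local homeomorphism of a second countable locally compact Hausdorff space $X$, let $\phi : X \to \mathbb R$ be continuous and let $h \in C_c(X)^+$. The following are equivalent.
\begin{enumerate}
\item[1)] There is a $\phi$-conformal measure $m$ with $m(h) = 1$.
\item[2)] There is a point $x$ with $h(x) > 0$ which satisfies conditions (A), (B) and (C) of the introduction.
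\item[3)] There is an $h$-admissible sequence.
\end{enumerate}
The equivalence remains true if $m$ is required to be finite and $f = 1$ is allowed in (C) and b).
\end{thm}

\begin{proof}
1) $\Rightarrow$ 2): We show that almost every $x$ with respect to $\mu = h\,dm$ will do. Let $f_j$ be as in the preceding proof; these functions are $m$-integrable. Condition (A) follows from 1) of Lemma \ref{abel}. By Lemma \ref{abel} and Proposition \ref{ratio}, $\{Rf_j(\sigma^kx)\}_k$ is a convergent sequence of real numbers for every $j$, and this gives (C). If the forward orbit of $x$ is pre-compact, there is a $j$ such that $f_j \geq 1$ on it, and then $G_1h(\sigma^kx) \to \infty$ by 2) of Lemma \ref{abel}. This gives (B).

2) $\Rightarrow$ 3): By (B) there is a sequence of points from the forward orbit of $x$ which satisfies a). It lies in $X_h$ by (A) and satisfies b) by (C).

3) $\Rightarrow$ 1) is Lemma \ref{construct}.
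\end{proof}

Along a typical orbit no subsequences are needed, and the limits are the extremal measures.

\begin{thm}\label{rep}
Let $m$ be a $\phi$-conformal measure with $m(h) = 1$, and set $\mu = h\,dm$. For $\mu$-almost all $x$ the limit
\begin{equation}\label{mx}
m_x(f) = \lim_{k \to \infty} \ \lim_{s \uparrow 1} \ \frac{G_sf(\sigma^kx)}{G_sh(\sigma^kx)}
\end{equation}
exists for all $f \in C_c(X)$ and defines an extremal $\phi$-conformal measure $m_x$. Furthermore,
\begin{equation}\label{decomp}
\int_{U_h} f \, dm = \int m_x(f) \, d\mu(x), \qquad f \in C_c(X).
\end{equation}
If $m$ is extremal, then $m_x = m$ for $\mu$-almost all $x$.
\end{thm}

\begin{proof}
Choose a countable set $D \subseteq C_c(X)$ with the following property: for each $f \in C_c(X)$ there is a $g \in D$ such that for every $\epsilon > 0$ some $f' \in D$ satisfies $|f - f'| \leq \epsilon g$. Fix versions of $Ef$, $f \in D$, and a Borel set $Y$ with $\mu(Y) = 1$ on which the conclusions of Lemma \ref{abel} and Proposition \ref{ratio} hold for all $f \in D$. For $x \in Y$ it follows by approximation that the limits in \eqref{mx} exist, and that 2) of Lemma \ref{abel} holds, for all $f \in C_c(X)$. So $m_x$ is a Radon measure with $m_x(h) = 1$, and it is $\phi$-conformal by \eqref{defect}. By Proposition \ref{ratio},
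\begin{equation}\label{mxE}
m_x(f) = Ef(x) \quad \text{for $\mu$-almost all } x
\end{equation}
when $f \in C_c(X)$, and this gives \eqref{decomp}. If $m$ is extremal, every set in $\mathcal I$ is null or has null complement. Then $m$ is concentrated on $U_h$ and $Ef = m(f)$, so $m_x = m$ almost everywhere.

It remains to prove that $m_x$ is extremal. A monotone class argument extends \eqref{mxE} to all non-negative Borel functions in $L^1(m)$. It follows that almost every $m_x$ is concentrated on $U_h$, and that the measures $h\,dm_x$ are regular conditional probabilities for $\mu$ given $\mathcal I$. As the countably many functions $Ef$, $f \in D$, are $\mathcal I$-measurable, $h\,dm_x$ is for almost every $x$ concentrated on
$$
\{ y \in Y : Ef(y) = Ef(x) \text{ for all } f \in D\} = \{y \in Y : m_y = m_x\}.
$$
Consider such an $x$ and a $\phi$-conformal measure $m' \leq m_x$. It is concentrated on $U_h$, so $m'(h) > 0$ by \eqref{sat}. Since the formula \eqref{mx} does not involve $m$, we can apply \eqref{decomp} to $m'/m'(h)$ and conclude that $m' = m'(h)m_x$.
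\end{proof}

\section{Pressures for a cocompact local homeomorphism}

In this section we assume that $(X,\sigma)$ is \emph{cocompact}, meaning that some compact set meets every grand orbit. Equivalently, there is an $h \in C_c(X)^+$ with $U_h = X$. We call such a function \emph{full}, and we fix one. The first lemma is a version of Lemma 3.1 in \cite{Th1}.

\begin{lemma}\label{harnack}
For every $f \in C_c(X)$ there are $N \geq 1$ and $C > 0$ such that
$$
L^N|f| \leq C \sum_{j=0}^{2N} L^jh .
$$
\end{lemma}

\begin{proof}
Set $U = \{h > 0\}$. For some $N$ the open sets $\sigma^{-i}(\sigma^j(U))$, $0 \leq i,j \leq N$, cover $\supp f$. Then $\sigma^N(\supp f) \subseteq \bigcup_{j=0}^{2N}\sigma^j(U)$. So the continuous function $\sum_{j=0}^{2N}L^jh$ is strictly positive on the compact set $\sigma^N(\supp f)$, outside of which $L^N|f|$ vanishes.
\end{proof}

It follows that $m(h) > 0$ for every conformal measure $m$. It also follows that for any potential $\psi$ and $f \in C_c(X)$,
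\begin{equation}\label{Px}
\limsup_n \frac1n \log L_\psi^n|f|(x) \ \leq \ \mathbb P_x(\psi) := \limsup_n \frac1n \log L_\psi^nh(x).
\end{equation}
In particular, $\mathbb P_x(\psi)$ is independent of the full function $h$. Since $L_\psi^{n+1}h(\sigma x) \geq e^{\psi(x)}L_\psi^nh(x)$, we have
\begin{equation}\label{mono}
\mathbb P_x(\psi) \leq \mathbb P_{\sigma x}(\psi).
\end{equation}
The next lemma is the usual Hahn--Banach alternative for invariant measures.

\begin{lemma}\label{HB}
If there is no $\phi$-conformal measure, there is an $f \in C_c(X)$ such that $f - Lf \geq h$.
\end{lemma}

\begin{proof}
Let $W = \{f - Lf : f \in C_c(X)\}$, and suppose that no element of $W$ dominates $h$. Then $ch + w \geq 0$, with $c \in \mathbb R$ and $w \in W$, implies $c \geq 0$. For $g \in C_c(X)$ set
$$
p(g) = \inf\{ c \in \mathbb R : \ g \leq ch + w \text{ for some } w \in W\}.
$$
Since $|g| - L^N|g|$ and $L^jh - h$ are in $W$, Lemma \ref{harnack} shows that $p(g) < \infty$. If $g \leq ch + w$ and $-g \leq c'h + w'$, then $c \geq -c'$, so $p(g) > -\infty$. Thus $p$ is a sublinear functional, and there is a linear functional $\ell \leq p$ on $C_c(X)$. We have $p(g) \leq 0$ when $g \leq 0$ or $g \in W$, and $p(\pm h) \leq \pm 1$. Hence $\ell$ is positive, vanishes on $W$ and has $\ell(h) = 1$. It is therefore given by a $\phi$-conformal measure.
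\end{proof}

\begin{lemma}\label{gap}
If there is no $\phi$-conformal measure, there are $\delta > 0$ and $g \in C_c(X)^+$ such that
$$
\mathbb P_y(-\phi) < \delta \quad \Rightarrow \quad L^nh(y) \leq e^{-\delta n}g(y) \ \text{ for all } n \geq 0 .
$$
\end{lemma}

\begin{proof}
Take $f$ from Lemma \ref{HB}, and then $N$ and $C$ from Lemma \ref{harnack}. Set $C' = C(2N+1)e^N$ and choose $\delta > 0$ such that $e^\delta - 1 \leq \min\{1, (2C')^{-1}\}$. Let $\mathbb P_y(-\phi) < \delta$ and $n \geq 0$. Put $c_j = e^{-\delta|j-n|}$ and
$$
\nu(u) = \sum_{j \geq 0} c_j L^ju(y), \qquad u \in C_c(X).
$$
The series converges absolutely by \eqref{Px}. Since $c_i \leq e^{|i-j|}c_j$,
\begin{align*}
\nu(|f|) &\leq e^Nc_0\sum_{j<N}L^j|f|(y) + C\sum_{j=0}^{2N}\sum_{i \geq 0}c_{i+N}L^{i+j}h(y) \\
&\leq e^Nc_0\sum_{j<N}L^j|f|(y) + C'\nu(h).
\end{align*}
On the other hand,
\begin{align*}
\nu(h) \leq \nu(f - Lf) &= c_0f(y) + \sum_{j \geq 1}(c_j - c_{j-1})L^jf(y) \\
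&\leq c_0|f(y)| + (e^\delta - 1)\nu(|f|).
\end{align*}
Together the two estimates give $\nu(h) \leq c_0g(y)$, where $g = 2|f| + 2e^N\sum_{j<N}L^j|f|$. This proves the lemma because $L^nh(y) \leq \nu(h)$ and $c_0 = e^{-\delta n}$.
\end{proof}

\begin{thm}\label{cocompact}
Assume that $(X,\sigma)$ is cocompact and that $h$ is full. There is a $\phi$-conformal measure if and only if there is a point $x \in X$ such that
\begin{enumerate}
\item[(A)] $\mathbb P_{\sigma^kx}(-\phi) \leq 0$ for all $k \geq 0$, and
\item[(B$'$)] $\{\sigma^kx : k \geq 0\}$ is not pre-compact, or $\limsup_n \frac1n \log L^nh(\sigma^nx) \geq 0$.
\end{enumerate}
The same is true with (B) in place of (B$'$).
\end{thm}

\begin{proof}
Let $m$ be $\phi$-conformal, normalised so that $m(h) = 1$, and set $\mu = h\,dm$. We saw in the proof of Theorem \ref{main} that (A) and (B) hold $\mu$-almost everywhere. For a compact set $K$ let $K_n = K \cap \{L^nh < n^{-2}\}$. By \eqref{dual},
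$$
\mu(\sigma^{-n}(K_n)) = \int_{K_n}L^nh \, dm \leq n^{-2}m(K).
$$
By the Borel--Cantelli lemma almost every $x$ whose forward orbit stays in $K$ satisfies $L^nh(\sigma^nx) \geq n^{-2}$ for all large $n$. Letting $K$ run through a sequence of compact sets whose interiors increase to $X$, we find that (B$'$) holds $\mu$-almost everywhere.

Conversely, suppose that $x$ satisfies (A) and that there is no $\phi$-conformal measure. By Lemma \ref{gap},
\begin{equation}\label{decay}
L^nh(\sigma^kx) \leq e^{-\delta n}g(\sigma^kx), \qquad n,k \geq 0.
\end{equation}
Since $h$ is full, $G_1h(\sigma^kx) > 0$ for all large $k$, and for these $k$ it follows from \eqref{decay} that $\sigma^kx \in \supp g$. So the forward orbit of $x$ is pre-compact. It also follows from \eqref{decay} that $\sup_kG_1h(\sigma^kx) < \infty$ and $\limsup_n\frac1n\log L^nh(\sigma^nx) \leq -\delta$. Hence both (B) and (B$'$) fail.
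\end{proof}

\subsection{The cofinal case}

Assume now that $(X,\sigma)$ is cofinal. Then every element of $C_c(X)^+$ is full, so conformal measures have full support. Set
$$
\mathbb P_*(\psi) = \inf_{x \in X}\ \sup_{k \geq 0}\ \mathbb P_{\sigma^kx}(\psi), \qquad \mathbb P(\psi) = \sup_{x \in X}\mathbb P_x(\psi).
$$
By \eqref{mono}, $\sup_k\mathbb P_{\sigma^kx}(\psi)$ is the supremum of $\mathbb P_y(\psi)$ over the grand orbit of $x$.

\begin{thm}\label{cofinal}
Assume that $(X,\sigma)$ is cofinal.
\begin{enumerate}
\item[1)] If $(X,\sigma)$ is non-compact, there is a $\phi$-conformal measure if and only if $\mathbb P_*(-\phi) \leq 0$.
\item[2)] Otherwise there is a $\phi$-conformal measure if and only if $\mathbb P_*(-\phi) \leq 0 \leq \mathbb P(-\phi)$.
\end{enumerate}
\end{thm}

\begin{proof}
The condition $\mathbb P_*(-\phi) \leq 0$ is necessary by Theorem \ref{cocompact}. Suppose that it holds and that there is no $\phi$-conformal measure. Take $\delta$ and $g$ from Lemma \ref{gap}. There is a grand orbit on which $\mathbb P_y(-\phi) < \delta$. It is dense, so by continuity $L^nh \leq e^{-\delta n}g$ on all of $X$. Then $\sigma^n(\{h>0\}) \subseteq \supp g$ for all $n$, and $\mathbb P(-\phi) \leq -\delta$. This proves sufficiency in both cases.

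It remains to exclude conformal measures when $\mathbb P(-\phi) < 0$ and some non-empty open set $U$ has a forward orbit with compact closure $K$. We may assume that $h \geq 1$ on $K$. Let $u \in C_c(X)^+$ be supported in $U$ and set $a_n = \sup_X L^nu$. As $L^nu$ vanishes outside $K$, we have $L^nu \leq a_nh$. By compactness there is an $N$ such that each $y \in K$ satisfies $L^ih(y) < \frac12$ for some $1 \leq i \leq N$. For this $i$ and $n \geq N$ we get $L^nu(y) \leq a_{n-i}L^ih(y)$. Hence $a_n \leq \frac12\max_{1 \leq i \leq N}a_{n-i}$, and $a_n \to 0$. A $\phi$-conformal measure $m$ would satisfy $0 < m(u) = m(L^nu) \leq a_nm(h)$ for all $n$, which is impossible.
\end{proof}

The lower pressure is also given by a formula of Collatz--Wielandt type.

\begin{prop}\label{CW}
When $(X,\sigma)$ is cofinal and non-compact,
$$
\mathbb P_*(-\phi) = \sup\left\{t \in \mathbb R : \ Lu \geq e^tu \text{ for some } u \in C_c(X)^+\right\},
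$$
where $\sup\emptyset = -\infty$.
\end{prop}

\begin{proof}
If $Lu \geq e^tu$, then $\mathbb P_y(-\phi) \geq t$ on the set $\{u>0\}$, which meets every grand orbit. So $\mathbb P_*(-\phi) \geq t$.

If $t < \mathbb P_*(-\phi)$, there is no $(\phi+t)$-conformal measure by Theorem \ref{cofinal}. Lemma \ref{HB} then gives an $f \in C_c(X)$ with $f - e^{-t}Lf \geq h$. Set $u = \max\{-f,0\}$. Then $e^{-t}Lu \geq -e^{-t}Lf \geq -f$ and $Lu \geq 0$, so $Lu \geq e^tu$. If $u$ were $0$ we would have $f \in C_c(X)^+$ and $Lf \leq e^tf$. Then $\sigma$ would map $\{f>0\}$ into itself, contrary to non-compactness.
\end{proof}

\begin{remark}
For the shift on the path space of a cofinal graph and a potential whose variations tend to zero, the proof of Proposition 3.4 in \cite{Th1} shows that $\mathbb P_{\sigma^kx} = \mathbb P$ for every $x$ and all large $k$. Hence $\mathbb P_* = \mathbb P$. So Theorem \ref{cofinal} contains the existence statements of Theorem 4.6 in \cite{Th1}, without the assumption of Bowen's condition made there. Proposition \ref{example} below shows that $\mathbb P_*$ and $\mathbb P$ differ in general.
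\end{remark}

\section{The possible sets of inverse temperatures}

Recall that $T(\phi)$ is the set of $\beta \in \mathbb R$ for which there is a $\beta\phi$-conformal measure. The examples in this section use countable directed graphs $\Lambda$ in which every vertex emits at least one and at most finitely many edges. The space $\mathcal P(\Lambda)$ of one-sided infinite paths is then second countable and locally compact, and the left shift is a local homeomorphism. The set $[v]$ of paths starting at a vertex $v$ is compact and open.

\subsection{Cofinal non-compact systems}

\begin{thm}\label{interval}
Assume that $(X,\sigma)$ is cofinal and non-compact.
\begin{enumerate}
\item[1)] If there is a $0$-conformal measure, there is a $\phi$-conformal measure for every potential $\phi$. In particular, $T(\phi) = \mathbb R$.
\item[2)] Otherwise there are for every potential $\phi$ extended real numbers $-\infty \leq a < 0 < b \leq \infty$ such that $T(\phi) = \mathbb R \setminus \, ]a,b[$.
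\end{enumerate}
\end{thm}

\begin{proof}
1) Let $m$ be $0$-conformal and suppose that there is no $\phi$-conformal measure. By Theorem \ref{cofinal} and Proposition \ref{CW} there is a $u \in C_c(X)^+$ with $Lu \geq u$. Then $\{u>0\} \subseteq \sigma(\{u>0\})$, so $K = \supp u$ satisfies $K \subseteq \sigma(K)$. But
$$
m(\sigma(K)) \leq m(L_01_K) = m(K) < \infty .
$$
The open set $\sigma(\Int K)\setminus K$ is therefore a null set, and hence empty. As $\sigma$ is an open map we get $\sigma(\Int K) \subseteq \Int K$, contrary to non-compactness.

2) For $r \geq 1$ the inequality $\sum_i t_i^r \leq (\sum_i t_i)^r$, valid for $t_i \geq 0$, gives
$$
L^n_{-r\beta\phi}(h^r) \leq \left(L^n_{-\beta\phi}h\right)^r .
$$
Hence $\mathbb P_*(-r\beta\phi) \leq r\,\mathbb P_*(-\beta\phi)$, and Theorem \ref{cofinal} shows that $rT(\phi) \subseteq T(\phi)$. Since $0 \notin T(\phi)$, the complement of $T(\phi)$ is an interval containing $0$. To see that it is open, let $\beta \notin T(\phi)$. By Proposition \ref{CW} there are $t > 0$ and $u \in C_c(X)^+$ with $L_{-\beta\phi}u \geq e^tu$. If $M$ is the maximum of $|\phi|$ on $\supp u$, then $L_{-\beta'\phi}u \geq e^{t - M|\beta-\beta'|}u$. So $\mathbb P_*(-\beta'\phi) > 0$ for all $\beta'$ near $\beta$.
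\end{proof}

Case 1) occurs for the translation of $\mathbb Z$. In case 2) there are no further restrictions.

\begin{prop}\label{example}
Let $-\infty \leq a < 0 < b \leq \infty$. There are a cofinal non-compact system $(X,\sigma)$ and a bounded potential $\phi$ such that $T(\phi) = \mathbb R\setminus\,]a,b[$, while $\mathbb P(-\beta\phi) \geq \log 3$ for all $\beta \in \mathbb R$.
\end{prop}

\begin{proof}
Let $\Lambda$ have vertex set $\mathbb Z$ and one edge from $v$ to each of $v-1$, $v$ and $v+1$. The number $N_n(v)$ of paths of length $n$ from $0$ to $v$ satisfies $\frac1n\log N_n(v) \to \log 3$ for every $v$. Let $S$ be a minimal homeomorphism of a compact metric space $Y$ with more than one invariant probability measure, \cite{F}. Set $c = a^{-1}\log 3 \leq 0$ and $d = b^{-1}\log 3 \geq 0$. Take a continuous function which separates two invariant measures and compose it with an affine map, to obtain $u \in C(Y)$ whose integrals against the invariant probability measures fill out exactly $[c,d]$.

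Let $X = \mathcal P(\Lambda)\times Y$, let $\sigma$ be the product of the shift and $S$, and set $\phi(p,y) = u(y)$. A given path lies in the $j$-th shift of a given cylinder for all large $j$, and every backward $S$-orbit visits a given non-empty open set infinitely often. Hence $\bigcup_j\sigma^j(U) = X$ for every non-empty open $U \subseteq X$, and the system is cofinal and non-compact. With $h = 1_{[0]\times Y}$ and $p \in [v]$,
$$
L^n_{-\beta\phi}h(p,y) = N_n(v)\exp\Big(-\beta\sum_{j=1}^nu(S^{-j}y)\Big).
$$
All limit points of the averages $\frac1n\sum_{j=1}^nu(S^{-j}y)$ lie in $[c,d]$. Each of $c$ and $d$ is the integral of $u$ against an ergodic measure, and is therefore the limit of these averages for all $y$ in some $S$-orbit. Consequently
$$
\mathbb P_*(-\beta\phi) = \log 3 - \max\{\beta c,\beta d\}, \qquad
\mathbb P(-\beta\phi) = \log 3 - \min\{\beta c,\beta d\}.
$$
The second number is at least $\log 3$. The first is non-positive exactly when $\beta \leq a$ or $\beta \geq b$, and Theorem \ref{cofinal} applies.
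\end{proof}

\subsection{General systems}

A subset of a Polish space is \emph{analytic} when it is empty or a continuous image of $\mathbb N^{\mathbb N}$, where $\mathbb N = \{0,1,2,\dots\}$. Continuous images of Polish spaces are analytic, and so are all Borel sets, but $\mathbb R$ has analytic subsets which are not Borel, cf. Section 14 of \cite{Ke}. For $y \in \{0,1\}^{\mathbb N}$ we let $y|n$ denote the word formed by the first $n$ letters of $y$.

\begin{lemma}\label{code}
Let $Z \subseteq \, ]0,\infty[$ be analytic. There are non-zero Laurent polynomials $a_t$ with non-negative rational coefficients, indexed by the non-empty binary words $t$, such that a number $z > 0$ is in $Z$ if and only if there is a $y \in \{0,1\}^{\mathbb N}$ with
\begin{equation}\label{rapid}
\sum_{n \geq 1}n^ka_{y|n}(z) < \infty \quad \text{for all } k \in \mathbb N.
\end{equation}
\end{lemma}

\begin{proof}
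If $Z = \emptyset$ take $a_t = 1$. Otherwise $Z = g(\mathbb N^{\mathbb N})$ with $g$ continuous. A word $t$ of length $n \geq 1$ can be written uniquely as $0^{b_1}10^{b_2}1\cdots0^{b_j}10^l$, where $j = j(t) \leq n$ is the number of ones in $t$. Let $B_t \subseteq \mathbb N^{\mathbb N}$ be the set of sequences which begin with $b_1,\dots,b_j$. Choose rational numbers $p_t,q_t \geq 0$ such that
$$
0 \leq \inf_{B_t}g - p_t \leq 2^{-n}, \qquad 0 \leq \inf_{B_t}(1/g) - q_t \leq 2^{-n},
$$
and set
$$
a_t(z) = n^{-j(t)}\left(1 + (p_t/z)^{n^2} + (q_tz)^{n^2}\right).
$$
If $y$ contains only finitely many ones, say $j$, then $a_{y|n}(z) \geq n^{-j}$ and \eqref{rapid} fails. Otherwise $y = 0^{b_1}10^{b_2}1\cdots$ for a unique $b \in \mathbb N^{\mathbb N}$, and every $b$ occurs in this way. Then $j(y|n) \to \infty$, and $p_{y|n}$ and $q_{y|n}$ converge from below to $g(b)$ and $1/g(b)$, respectively. For $z = g(b)$ we get $a_{y|n}(z) \leq 3n^{-j(y|n)}$, and \eqref{rapid} holds. For $z \neq g(b)$ there is a $\theta > 1$ such that $a_{y|n}(z) \geq n^{-n}\theta^{n^2}$ for all large $n$, and \eqref{rapid} fails.
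\end{proof}

\begin{thm}\label{analytic}
The set $T(\phi)$ is analytic for every $(X,\sigma)$ and every potential $\phi$. Conversely, let $A \subseteq \mathbb R$ be analytic. There is a graph $\Lambda$ without loops such that the shift on $X = \mathcal P(\Lambda)$ has the following properties.
\begin{enumerate}
\item[1)] $T(1) = A$, where $1$ is the constant potential.
\item[2)] There is a dense grand orbit, and every forward orbit eventually leaves every compact set.
\item[3)] For every potential $\psi$, $f \in C_c(X)$ and $x \in X$, we have $L_\psi^nf(x) = 0$ for all large $n$.
\end{enumerate}
\end{thm}

\begin{proof}
The non-zero Radon measures on $X$ form a Polish space $\mathcal M$ in the vague topology. For $f \in C_c(X)$ the functions $L_{-\beta\phi}f$ are supported in $\sigma(\supp f)$ and depend continuously on $\beta$ in the supremum norm. So the pairs $(\beta,m)$ for which $m$ is $\beta\phi$-conformal form a closed subset of $\mathbb R\times\mathcal M$, and its projection $T(\phi)$ is analytic.

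For the converse, apply Lemma \ref{code} to $Z = \{e^{-\beta} : \beta \in A\}$. We first build a diagram with weighted arrows. Its vertices at level $n \geq 0$ are the binary words $t$ of length $n$, a vertex $w_n$, and vertices $v_{k,n}$, $k \geq 1$. The arrows from level $n$ to level $n+1$ are
\begin{gather*}
w_n \to w_{n+1}, \qquad t \to t0, \qquad t \to t1, \qquad t \to w_{n+1}, \\
v_{k,n} \to v_{k,n+1}, \qquad v_{k+1,n} \to v_{k,n+1},
\end{gather*}
all of weight $1$, and an arrow $v_{1,n} \to t'$ of weight $a_{t'}(z)$ for each word $t'$ of length $n+1$. Write $\omega_{vv'}(z)$ for the weight of an arrow $v \to v'$. We claim that for $z > 0$ the equations
\begin{equation}\label{harm}
\xi(v) = \sum_{v \to v'}\omega_{vv'}(z)\,\xi(v')
\end{equation}
have a non-zero solution with values in $[0,\infty[$ if and only if $z \in Z$.

Let $\xi$ be such a solution. Then $\xi(w_n)$ is a constant $c$, and $\xi(0^n) \geq \xi(0^{n+1}) + c$ for all $n$, so $c = 0$. Thus $\xi(t) = \xi(t0) + \xi(t1)$, and there is a finite measure $\nu$ on $\{0,1\}^{\mathbb N}$ which gives the cylinder of each word $t$ the mass $\xi(t)$. Set
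$$
\eta_{0,n} = \int a_{y|n}(z)\,d\nu(y) \quad (n \geq 1), \qquad \eta_{k,n} = \xi(v_{k,n}) \quad (k \geq 1,\ n \geq 0).
$$
The remaining equations say that $\eta_{k,n} = \eta_{k,n+1} + \eta_{k-1,n+1}$ for $k \geq 1$ and $n \geq 0$. They imply $\sum_{n \geq 1}\eta_{k,n} \leq \eta_{k+1,0} < \infty$, so $\lim_n\eta_{k,n} = 0$ for each $k$. Therefore $\eta_{k,n} = \sum_{l>n}\eta_{k-1,l}$, and by induction
\begin{equation}\label{binom}
\eta_{k,n} = \sum_{l>n}\binom{l-n-1}{k-1}\int a_{y|l}(z)\,d\nu(y), \qquad k \geq 1.
\end{equation}
Since $\xi \neq 0$ it follows that $\nu \neq 0$. Since every $\eta_{k,0}$ is finite, \eqref{rapid} holds for $\nu$-almost all $y$. Hence $z \in Z$. Conversely, if $y$ satisfies \eqref{rapid}, we obtain a non-zero solution by taking $c = 0$, letting $\nu$ be the Dirac measure at $y$ and defining $\xi(v_{k,n})$ by \eqref{binom}. This proves the claim.

Next we remove the weights. Only finitely many different weights occur between levels $n$ and $n+1$. So there is a monomial $d_n(z) = D_nz^{r_n}$, with positive integers $D_n$ and $r_n$, such that for each of these arrows
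$$
d_n(z)\,\omega_{vv'}(z) = \sum_{i \geq 1}c_i(v,v')z^i
$$
is a polynomial with coefficients in $\mathbb N$ and no constant term. Replace the arrow $v \to v'$ by $c_i(v,v')$ paths of length $i$ from $v$ to $v'$, for each $i$, using new interior vertices for every path. Let $\Lambda$ be the resulting graph. It does not depend on $z$, it has no loops, and each vertex emits a finite non-zero number of edges.

Let $z = e^{-\beta}$. A $\beta$-conformal measure $m$ on $\mathcal P(\Lambda)$ gives the cylinder of a path of length $i$ ending at $v$ the mass $z^im([v])$. It follows that $\xi'(v) = m([v])$ sets up a bijection between such measures and the non-zero functions $\xi' \geq 0$ on the vertices of $\Lambda$ for which $\xi'(v)$ is $z$ times the sum of $\xi'$ over the endpoints of the edges emitted by $v$. Such a function is determined by its values on the vertices of the diagram, and these values are subject only to the equations
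$$
\xi'(v) = d_n(z)\sum_{v \to v'}\omega_{vv'}(z)\,\xi'(v'), \qquad v \text{ at level } n.
$$
The substitution $\xi(v) = d_0(z)\cdots d_{n-1}(z)\,\xi'(v)$ turns these into \eqref{harm}. This proves 1).

Every vertex of $\Lambda$ leads to some $w_n$, so an infinite path through $w_0,w_1,\dots$ has a dense grand orbit. A compact set is covered by finitely many of the sets $[v]$, and no path visits a vertex twice. This gives 2). Finally, 3) holds because there are only finitely many paths between two given vertices.
\end{proof}

In these examples (A) and (B) hold for all $x$, $h$ and $\beta$, so the whole set $A$ is determined by condition (C). The choice $A = \emptyset$ shows that cofinality cannot be weakened to the existence of a dense grand orbit in Theorem \ref{cofinal}, nor in Theorem 4.4 of \cite{Th1}.

\section{Consequences for KMS weights}

Let $\Gamma_\sigma$ be the \'etale groupoid of triples $(x,i-j,y)$ with $\sigma^ix = \sigma^jy$. A potential $\phi$ defines a cocycle
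$$
c_\phi(x,i-j,y) = \sum_{l=0}^{i-1}\phi(\sigma^lx) - \sum_{l=0}^{j-1}\phi(\sigma^ly),
$$
and multiplication by $e^{\sqrt{-1}\,tc_\phi}$ on compactly supported functions extends to a one-parameter group $\alpha^\phi$ of automorphisms of $C^*(\Gamma_\sigma)$. For $\phi = 1$ this is the gauge action, and for $X = \mathcal P(\Lambda)$ the algebra is the graph algebra $C^*(\Lambda)$. By \cite{Th2}, see also Section 7 of \cite{Th1}, composition with the conditional expectation onto $C_0(X)$ is a bijection from the $\beta\phi$-conformal measures onto the non-zero gauge invariant $\beta$-KMS weights for $\alpha^\phi$. Theorems \ref{main} and \ref{rep} therefore decide when such weights exist and describe the extremal ones, whether or not $C^*(\Gamma_\sigma)$ is simple. Theorems \ref{cofinal}, \ref{interval} and \ref{analytic} and Proposition \ref{example} give the following, of which the first part sharpens Theorem 7.1 in \cite{Th1}.

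\begin{cor}
Let $T$ be the set of $\beta \in \mathbb R$ for which $\alpha^\phi$ has a non-zero gauge invariant $\beta$-KMS weight.
\begin{enumerate}
\item[1)] When $(X,\sigma)$ is cofinal and non-compact, $T = \{\beta : \mathbb P_*(-\beta\phi) \leq 0\}$. The sets which occur in this way are $\mathbb R$ and the complements of the open intervals containing $0$.
\item[2)] In general $T$ is analytic, and every analytic subset of $\mathbb R$ occurs for the gauge action on the $C^*$-algebra of a row-finite graph without sinks and loops.
\end{enumerate}
\end{cor}

\begin{thebibliography}{KMR}

\bibitem[CO]{CO} R. V. Chacon and D. S. Ornstein, \emph{A general ergodic theorem}, Illinois J. Math. 4 (1960), 153--160.

\bibitem[CT]{CT} J. Christensen and K. Thomsen, \emph{KMS states on the crossed product $C^*$-algebra of a homeomorphism}, arXiv:1912.06069.

\bibitem[CV]{CV} J. Christensen and S. Vaes, \emph{KMS spectra for group actions on compact spaces}, arXiv:2104.13890.

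\bibitem[Cy]{Cy} V. T. Cyr, \emph{Transient Markov shifts}, PhD thesis, Pennsylvania State University, 2010.

\bibitem[DU]{DU} M. Denker and M. Urba\'nski, \emph{On the existence of conformal measures}, Trans. Amer. Math. Soc. 328 (1991), 563--587.

\bibitem[Do]{Do} J. L. Doob, \emph{Discrete potential theory and boundaries}, J. Math. Mech. 8 (1959), 433--458.

\bibitem[F]{F} H. Furstenberg, \emph{Strict ergodicity and transformation of the torus}, Amer. J. Math. 83 (1961), 573--601.

\bibitem[Ke]{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem[KMR]{KMR} J. Kellerhals, N. Monod and M. R{\o}rdam, \emph{Non-supramenable groups acting on locally compact spaces}, arXiv:1305.5375.

\bibitem[Kr]{Kr} U. Krengel, \emph{Ergodic Theorems}, de Gruyter, 1985.

\bibitem[MR]{MR} H. Matui and M. R{\o}rdam, \emph{Universal properties of group actions on locally compact spaces}, arXiv:1312.6027.

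\bibitem[P]{P} S. J. Patterson, \emph{The limit set of a Fuchsian group}, Acta Math. 136 (1976), 241--273.

\bibitem[Sa]{Sa} O. Sarig, \emph{Thermodynamic formalism for null recurrent potentials}, Israel J. Math. 121 (2001), 285--311.

\bibitem[Sh]{Sh} O. Shwartz, \emph{Thermodynamic formalism for transient potential functions}, arXiv:1711.03627.

\bibitem[Su]{Su} D. Sullivan, \emph{Conformal dynamical systems}, in Geometric Dynamics, Lecture Notes in Math. 1007, Springer, 1983, 725--752.

\bibitem[Th1]{Th1} K. Thomsen, \emph{Dissipative conformal measures on locally compact spaces}, arXiv:1312.5969.

\bibitem[Th2]{Th2} K. Thomsen, \emph{KMS weights on groupoid and graph $C^*$-algebras}, arXiv:1306.5118.

\end{thebibliography}

\end{document}
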